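# The Approximability of Instance-Optimal ε-Kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\kappa$ be the size of the smallest $\varepsilon$-kernel of a set of $n$ points in $\mathbb R^d$, where $d$ is fixed. Since 1993 the best approximation factor known for $\kappa$ when $d\ge4$ has been $O(\log\kappa)$, even if the error may exceed $\varepsilon$ by a constant factor. We show that, for every integer $t\geq 1$, a $t\varepsilon$-kernel of size $O(\kappa\log^{(t)}\kappa)$ can be computed in expected polynomial time, where $\log^{(t)}$ is the $t$-fold iterated logarithm. For $d\ge5$ and every $t\ge2$ this is optimal up to a constant factor: with error $\lambda\varepsilon$ for any constant $\lambda<t+1$, a factor $\Omega(\log^{(t)}n)$ in size is unavoidable unless NP has randomized quasi-polynomial algorithms. We also show that the least error attainable with $k$ points can be approximated within $O(\log^*k)$ and, for $d\geq 5$ and under the same assumption, not within $\frac12\log^*n$.

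## 1 Introduction

A large geometric data set is often replaced by a small subset, a *coreset*, on which the expensive computations are then run. Most of the theory bounds the size of this subset in the worst case. A particular input may admit a far smaller one, and every later computation gains from finding it. This paper asks how close an efficient algorithm can come to the smallest coreset for the convex hull.

**ε-kernels.** For a set $P$ of $n$ points in $\mathbb R^d$ and a vector $u$, let $h_P(u)=\max_{p\in P}\langle p,u\rangle$ and $\omega(u)=h_P(u)+h_P(-u)$. A subset $K\subseteq P$ is an *$\varepsilon$-kernel* if
$$h_P(u)-h_K(u)\le\varepsilon\,\omega(u)\qquad\text{for all }u.$$
Let $\kappa(P,\varepsilon)$ be the least size of an $\varepsilon$-kernel. Throughout, $d$ is a constant and inputs are rational. In asymptotic bounds $\log x$ means $\max\{1,\log_2x\}$, and $\log^*x$ is the least $t\ge1$ with $\log^{(t)}x=1$.

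Agarwal, Har-Peled, and Varadarajan [2] proved that $\kappa(P,\varepsilon)=O(1/\varepsilon^{(d-1)/2})$, and kernels of this size can be found in nearly linear time [6]. A smallest kernel can be computed efficiently in the plane [1, 24]. For $d=3$ the problem is NP-hard [13, 1] but has a constant-factor approximation [10]. For $d\ge4$ the best factor is $O(\log\kappa)$, by Clarkson's algorithm for polytope approximation [12] and its hitting-set formulation [10]. Elbassioni, Gajjala, and Ray [15] recently excluded constant factors for hitting an arbitrary family of halfspaces in $\mathbb R^6$. In a kernel instance, however, the halfspaces are dictated by the points.

**Trading error for size.** The exact value of $\varepsilon$ seldom matters to a user, but it matters a great deal to $\kappa$. Agarwal, Phillips, and Yu [4] showed that halving $\varepsilon$ can raise the optimal size from $\kappa$ to $\Omega(\kappa^{\lfloor d/2\rfloor})$. It is therefore natural to let an algorithm return a $\lambda\varepsilon$-kernel and to compare its size with $\kappa(P,\varepsilon)$. Earlier results of this kind either keep the logarithmic factor [3] or lose powers of $1/\varepsilon$: Blum, Har-Peled, and Raichel [9] obtain error $O(\varepsilon^{1/3})$ with $O(\kappa/\varepsilon^{2/3})$ points. In Section 2 we show that the best possible factor drops by one logarithm each time $\lambda$ reaches an integer.

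**Theorem 1.** *Write $\kappa=\kappa(P,\varepsilon)$.*

*(a) For every integer $t\ge1$, a $t\varepsilon$-kernel of size $O(\kappa\log^{(t)}\kappa)$ can be computed in expected polynomial time. The hidden constant depends only on $d$.*

*(b) Fix $d\ge5$, an integer $t\ge2$, and $\lambda\in[t,t+1)$. There is a $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$, no randomized polynomial-time algorithm computes a $\lambda\varepsilon$-kernel of size at most $c\,\kappa\log^{(t)}n$. For $t=1$ the same holds with size $\kappa(\log n)^c$.*

*(c) For $d\ge5$, no such algorithm computes an $O(\varepsilon)$-kernel of size $O(\kappa)$ unless $\mathrm{NP}\subseteq\mathrm{BPP}$.*

Thus for $d\ge5$ the threshold is $\Theta(\log\log n)$ when $2\le\lambda<3$, it is $\Theta(\log\log\log n)$ when $3\le\lambda<4$, and so on.

**Kernels of prescribed size.** Often the size $k$ is fixed and the error is to be minimized. Let $\varepsilon_k$ be the least $\varepsilon$ with $\kappa(P,\varepsilon)\le k$. Section 3 proves the following.

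**Theorem 2.** *An $O(\varepsilon_k\log^*k)$-kernel with at most $k$ points can be computed in expected polynomial time. For $d\ge5$, no randomized polynomial-time algorithm achieves error $\frac12\varepsilon_k\log^*n$ with $k$ points, unless $\mathrm{NP}\subseteq\mathrm{BPTIME}(2^{\mathrm{polylog}\,n})$.*

The closest precedent is the asymmetric $k$-center problem, whose threshold is also $\log^*n$. We borrow the idea of repeatedly covering a cover from the algorithm of Panigrahy and Vishwanathan [21], and the idea of layering set-cover instances from the lower bound of Chuzhoy et al. [11]. Neither result transfers directly. The natural reduction to $k$-center multiplies the kernel error in each round, giving only $2^{O(\log^*k)}$. The instances of [11] are abstract digraphs, and our main task is to fit an unbounded number of hard layers into five dimensions.

## 2 Trading Error for Size

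This section proves Theorem 1. We begin with the algorithm, which is short, and then build the hard instances.

### 2.1 Upper Bound

Let $D=\operatorname{conv}(P-P)$, so that $h_D=\omega$. Define
$$\operatorname{gap}_u(p)=h_P(u)-\langle p,u\rangle,\qquad \operatorname{cap}(u)=\{p\in P:\operatorname{gap}_u(p)\le\varepsilon\omega(u)\}.$$
A set $K\subseteq P$ is an $\varepsilon$-kernel if and only if it meets every cap, or equivalently if $P\subseteq\operatorname{conv}K+\varepsilon D$.

For use in Section 3, we allow a convex set $F$ to be given for free. It is either empty or of the form $\operatorname{conv}Z+a\varepsilon D$ with $Z\subseteq P$. Call $u$ *open* if $h_F(u)<h_P(u)$; all directions are open when $F=\emptyset$. A probability distribution $\mu$ on $P$ is *$k$-feasible* if $\mu(\operatorname{cap}(u))\ge1/k$ for every open $u$.

Both $\operatorname{cap}(u)$ and the openness of $u$ are determined by the signs of the linear forms $\langle p-p'-b\varepsilon(q-q'),u\rangle$, with $p,p',q,q'\in P$ and $b\in\{0,1,a\}$. Their arrangement has polynomial size. Linear programming therefore finds a $k$-feasible distribution whenever one exists.

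The next lemma is an instance of the sampling argument of Gärtner and Welzl [16]; see [18] for a related bound in terms of halfspace depth.

**Lemma 1.** *Let $\mu$ be $k$-feasible, let $x\in P$, and let $Y$ consist of $r=2(d+1)k$ independent samples from $\mu$. Then $x\in\operatorname{conv}(F\cup(Y+\varepsilon D))$ with probability at least $1/2$.*

*Proof.* Let $\delta(Y)$ be the distance from $x$ to this hull, and draw one more sample $p$. By Carathéodory's theorem, the point realizing $\delta(Y\cup\{p\})$ needs at most $d+1$ of the $r+1$ samples. By symmetry,
$$\Pr[\delta(Y\cup\{p\})<\delta(Y)]\le\frac{d+1}{r+1}<\frac1{2k}.$$
Suppose $\delta(Y)>0$. Let $z$ be the point of the hull nearest to $x$, and let $u=x-z$. Then $h_F(u)\le\langle z,u\rangle<\langle x,u\rangle\le h_P(u)$, so $u$ is open. With probability at least $1/k$ we have $p\in\operatorname{cap}(u)$. In that case $p+\varepsilon D$ contains a point $z'$ with $\langle z',u\rangle\ge h_P(u)>\langle z,u\rangle$, and moving from $z$ toward $z'$ decreases the distance to $x$. Hence $\Pr[\delta(Y)>0]/k<1/(2k)$. ∎

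**Lemma 2.** *Given a $k$-feasible distribution and $t\geq1$, we can compute in expected polynomial time a set $X\subseteq P$ of size $O(k\log^{(t)}k)$ with $P\subseteq\operatorname{conv}(F\cup X)+t\varepsilon D$.*

*Proof.* We may assume $t\le\log^*k$. Caps are cut off by halfspaces. By the net theorem [17], a sample $X_1$ of size $O(k\log k)$ meets the caps of all open directions with probability at least $1/2$. We repeat until it does. Then $P\subseteq\operatorname{conv}(F\cup X_1)+\varepsilon D$.

Suppose $|X_j|\le a_jk$. Let $Y$ be the union of $\lceil\log a_j\rceil$ independent samples as in Lemma 1. In expectation, at most $k$ points of $X_j$ lie outside $\operatorname{conv}(F\cup(Y+\varepsilon D))$. Repeat until at most $2k$ do, and let $X_{j+1}$ consist of these points and $Y$. Then
$$X_j\subseteq\operatorname{conv}(F\cup X_{j+1})+\varepsilon D,$$
and we may take $a_{j+1}=C\log a_j$ for a constant $C=C(d)$. If $C'$ is large enough that $C'\ge C(1+\log C')$ and $a_1\le C'\log k$, induction gives $a_j\le C'\log^{(j)}k$. The errors add up, so $X=X_t$ is as required. ∎

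Now take $F=\emptyset$. The uniform distribution on an optimal kernel is $\kappa$-feasible. Applying Lemma 2 with the least feasible integer $k$ proves Theorem 1(a).

### 2.2 Lower Bound

The reduction has three modules. The first turns nested families of rectangles into point sets in $\mathbb R^5$; larger dimensions follow by padding with zeros. The second supplies hard hypergraphs. The third uses a hypergraph to add one layer to a nested family.

**Stacks of rectangles.** A *stack* of depth $t$ and resolution $s$ consists of nonempty lists $\mathcal R_0,\dots,\mathcal R_t$ of axis-parallel rectangles, possibly with repetitions, such that:

- every rectangle is a union of cells of the $s\times s$ grid on $[0,1]^2$;
- for $j\ge1$, every member of $\mathcal R_j$ lies in a member of $\mathcal R_{j-1}$;
- every member of $\mathcal R_t$ is a single cell.

Members of $\mathcal R_0$ are *roots*, and members of $\mathcal R_t$ are *leaves*. The *cost* of a stack is the least number of rectangles that can be chosen so that, for all $j\ge1$, every member of $\mathcal R_j$ lies in a chosen member of $\mathcal R_{j-1}$. Its *cover number* is the least number of roots that cover all leaves.

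**Lemma 3.** *Given a stack of depth $t\ge1$ and a rational $\lambda\in[1,t+1)$, we can compute in polynomial time $P\subset\mathbb R^5$ and $\varepsilon>0$ such that $\kappa(P,\varepsilon)$ is at most the cost plus $10$, and $\kappa(P,\lambda\varepsilon)$ is at least the cover number.*

*Proof.* On each axis, replace the coordinates of rectangle sides and leaf centers by their ranks in $\{1,\dots,I\}$. No center shares a coordinate with a side. Choose an integer $M\ge t+5$ with $(\lambda+4)/M<t+1-\lambda$, and put
$$\Gamma=M^{I+1},\qquad\Lambda=M(t+\Gamma M^I),\qquad\varepsilon=1/\Lambda.$$
A rectangle $[x^-,x^+]\times[y^-,y^+]$ of $\mathcal R_j$ contributes the point
$$\bigl(-M^{x^-},\,-M^{-x^+},\,-M^{y^-},\,-M^{-y^+},\,j\bigr).$$
We call the fifth coordinate the height. We add ten points: the *apex* $(0,0,0,0,-1)$, the points $b_i=(-\Gamma e_i,t)$ for $1\le i\le4$, and copies of these five moved vertically to height $-\Lambda$.

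Let $K$ consist of the ten added points and the points of the rectangles that realize the cost. Let $p\in P\setminus K$. There is a $p'\in K$ with $p'_5=p_5-1$ and $|p'_i|\le|p_i|$ for $i\le4$: it is the point of a chosen rectangle containing that of $p$, or the apex if $p$ comes from a root. Put $S=\sum_{i\le4}|p_i|$ and $S'=\sum_{i\le4}|p'_i|$, so that $S'\le S<\Gamma$, and let
$$\beta=\frac{S-S'}{\Gamma-S'},\qquad\beta_i=\frac{|p_i|-(1-\beta)|p'_i|}{\Gamma}\ge0.$$
Then $\sum\beta_i=\beta<1$. The point $(1-\beta)p'+\sum\beta_ib_i$ of $\operatorname{conv}K$ lies on the vertical line through $p$, at height at least $p_5-1$. So for $u_5>0$ the error of $K$ in direction $u$ is at most $u_5$, while $\omega(u)\ge\Lambda u_5$. For $u_5\le0$ the error is zero, because all of $P$ lies vertically above the simplex spanned by the five lowered points. Thus $K$ is an $\varepsilon$-kernel.

For a leaf with center $(X,Y)$, let $u=(M^{-X},M^X,M^{-Y},M^Y,1)$. The point of this leaf has inner product at least $t-4/M$ with $u$. Moreover $\omega(u)\le t+\Lambda+\Gamma M^I=(1+1/M)\Lambda$. Every $\lambda\varepsilon$-kernel therefore contains a point whose inner product with $u$ is at least
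$$t-4/M-\lambda(1+1/M)>-1.$$
The ten added points have inner product at most $-1$, and so do the points of rectangles that miss $(X,Y)$. Hence the rectangles represented in the kernel cover all leaves. Each of them lies in a root. ∎

**Hard hypergraphs.** In what follows, a hypergraph is a vertex set $V$ with an explicit probability distribution on nonempty subsets of $V$, its edges. Its *rank* is the largest size of an edge, and the *density* of $T\subseteq V$ is $|T|/|V|$. A hypergraph is *$\alpha$-coverable* if some set of density at most $\alpha$ meets every edge. It is *$(\sigma,\rho)$-sound* if every set of density at most $\sigma$ misses a random edge with probability at least $\rho$.

Part (i) below is the reduction of Lund and Yannakakis [19], and part (ii) applies a product in the manner of Berman and Schnitger [8].

**Lemma 4.** *Given a 3-CNF formula $\varphi$ of size $n_0$ and an integer $g\ge2$, we can construct in time $n_0^{g^{O(1)}}$ two hypergraphs, each of rank $g^{O(1)}$ and with at least $g$ vertices, as follows.*

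*(i) For a known integer $R$ with $g\le R\le g^{O(1)}$, the first is $(1/R)$-coverable if $\varphi$ is satisfiable, and $(g/R,\,2^{-4g-2})$-sound otherwise.*

*(ii) The second is $(1/g)$-coverable if $\varphi$ is satisfiable, and $(1-1/g,\,2^{-g^{O(1)}})$-sound otherwise.*

*Proof.* (i) The PCP theorem [5] and parallel repetition [23] give a biregular bipartite graph of size $n_0^{O(\log g)}$, an alphabet $[R]$ with $R=g^{O(1)}$, and a map $\psi_{ab}:[R]\to[R]$ for each adjacent pair $(a,b)$. A labeling satisfies the pair if $\psi_{ab}$ sends the label of $a$ to that of $b$. If $\varphi$ is satisfiable, some labeling satisfies all pairs. Otherwise none satisfies more than a $1/(20g^2)$ fraction. By duplicating nodes and padding the alphabet, we may assume that the two sides have equal size and that $R\ge g$.

The vertices of the hypergraph are the (node, label) pairs. To draw an edge, choose a random adjacent pair $(a,b)$ and a random function $f:[R]\to\{0,1\}$, and take
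$$\{(a,i):f(\psi_{ab}(i))=1\}\cup\{(b,i):f(i)=0\}.$$
A labeling that satisfies all pairs has density $1/R$ and meets every edge.

Let $\varphi$ be unsatisfiable, let $T$ have density at most $g/R$, and let $T_a$ be its set of labels at node $a$. At least half of the pairs have $|T_a|+|T_b|\le4g$. Those among them with $\psi_{ab}(T_a)\cap T_b\ne\emptyset$ form at most a quarter of all pairs, since otherwise random labels from the sets $T_a$ would satisfy a $1/(16g^2)$ fraction. For each of the others, $T$ misses the edge with probability at least $2^{-4g}$.

(ii) Apply (i) with $8g^2$ in place of $g$, obtaining $V$ and $R$. Let $\ell=\lfloor R/g\rfloor\ge R/(2g)$. The new vertex set is $V^\ell$. To draw an edge, draw an old edge and independently replace each of its vertices $v$ by a tuple that has $v$ in a random position and is uniform elsewhere. If $\varphi$ is satisfiable, the tuples containing a vertex of the old cover have density at most $\ell/R\le1/g$ and meet every edge.

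Otherwise, let $Q\subseteq V^\ell$ have density $\delta\ge1/g$. Let $\phi_i(v)$ be the probability that a uniform tuple lies in $Q$ given that its $i$th entry is $v$, and let $\phi$ be the average of the $\phi_i$. By orthogonality, $\sum_i\operatorname{Var}\phi_i\le\operatorname{Var}\mathbf 1_Q\le\delta$, so $\operatorname{Var}\phi\le\delta/\ell$. By Chebyshev's inequality, $\{v:\phi(v)<\delta/2\}$ has density at most $4/(\ell\delta)\le8g^2/R$. By (i), a new edge lies inside $Q$ with probability at least $2^{-32g^2-2}(2g)^{-2R}$. ∎

**Adding a layer.** The next lemma is the heart of the reduction. It overlays many copies of a stack so that their leaves intersect in the pattern of a given hypergraph. The number of new leaves per old leaf does not depend on $|V|$, and this is what lets us iterate.

**Lemma 5.** *Let $\mathcal S$ be a stack of resolution $s$ with $N$ leaves, and let $\mathcal H$ be a hypergraph of rank $r$ on $V$. Let $0<\theta\le\sigma\le1$ and $0<\rho\le1$. A randomized algorithm constructs a stack $\mathcal S'$ of resolution $s'=(2s|V|/(\theta\rho))^{O(r^2/\theta^2)}$, in expected time polynomial in $s'$ and the input size. The stack $\mathcal S'$ consists of $\nu\geq|V|$ affine copies of $\mathcal S$ and one further layer of $O(\nu N/(\theta\rho))$ new leaves. It has the following properties.*

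*(a) If $\mathcal H$ is $\alpha$-coverable, then $\operatorname{cost}(\mathcal S')\le\nu(\operatorname{cost}(\mathcal S)+2\alpha N)$.*

*(b) Say that a set $\mathcal C$ of roots of $\mathcal S'$* serves *an old leaf if the leaf lies in a member of $\mathcal C$ from its own copy. If $\mathcal H$ is $(\sigma,\rho)$-sound, then with probability at least $1-1/|V|$, every $\mathcal C$ that serves at most a $\sigma-\theta$ fraction of the $\nu N$ old leaves fails to cover at least a $\theta\rho/32$ fraction of the new leaves.*

We use a digit-defined family of rectangles like that of Pach and Tardos [20] and label it at random. (Random subsets of highly incident configurations are used in [7] for lower bounds on nets.) The analysis relies on the entropy-conditioning argument known as correlation rounding [22].

**Construction of $\mathcal S'$.** Write $\langle m\rangle=\{0,\dots,m-1\}$, and set
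$$L=\lceil8r/\theta\rceil,\quad m=s\lceil16/\theta\rceil,\quad\Sigma=(V\cup\{\bot\})\times\langle m\rangle^2,\quad q=|\Sigma|,\quad\eta=\frac{\theta\rho}{16q^L}.$$
Let $J$ be the least multiple of $m$ with $J\ge5qL/\eta^2$. Put $b=J^2$ and $s'=b^{L+1}$.

A cell $z$ of the $s'\times s'$ grid has lower-left corner
$$(0.x_1x_2\dots x_{L+1},\ \ 0.y_Ly_{L-1}\dots y_0)$$
in base $b$. For $1\le i\le L$, the level-$i$ *frame* $u_i(z)$ is the rectangle formed by the cells that agree with $z$ in $x_1,\dots,x_i$ and in $y_L,\dots,y_i$. The frames of each level tile the square, and the set $U$ of all frames has size $Lb^{L+1}$.

Cut each frame into $m\times m$ equal *blocks*. Since $m$ divides $b$, blocks are unions of cells. Let $\operatorname{pos}_i(z)\in\langle m\rangle^2$ index the block of $u_i(z)$ that contains $z$. For uniform $z$, the frame $u_i(z)$ is uniform in its level, and $\operatorname{pos}_i(z)$ is uniform given $u_i(z)$.

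Give each frame $u$ an independent uniform label $\chi_u=(v,o)\in\Sigma$. We call $u$ *blank* if $v=\bot$, *occupied* if $v\in V$ and $o\in\langle m-s+1\rangle^2$, and *spoiled* otherwise. A nonblank frame is spoiled with probability at most $2s/m\le\theta/8$. In each occupied frame we place a copy of $\mathcal S$, sending the grid cell with index $a\in\langle s\rangle^2$ to the block $o+a$. Let $\nu$ be the number of copies.

For each cell $z$ we define a distribution $\pi_z$ on $\Sigma^L$ in three steps.

1. Draw an edge of $\mathcal H$, and assign its vertices to distinct levels uniformly at random.
2. A level $i$ that receives $v$ draws an independent uniform leaf $a$ of $\mathcal S$ and gets the label $(v,\operatorname{pos}_i(z)-a\bmod m)$.
3. Every other level gets the label $(\bot,(0,0))$.

Let $w(z)=0$ if some $u_i(z)$ is spoiled, and otherwise let
$$w(z)=q^L\,\pi_z(\chi_{u_1(z)},\dots,\chi_{u_L(z)}).$$
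Then $\mathbb E\,w(z)\le1$, and the definition ensures the following.

**(W)** If $w(z)>0$, then the occupied frames containing $z$ carry the vertices of an edge of $\mathcal H$. The cell $z$ lies in a leaf of each of their copies, and in no rectangle of any other copy. So a set of roots covers $z$ exactly when it serves one of these leaves.

We redraw $\chi$ until the average of $w$ over the cells is at most $4$ and $\chi$ is *balanced*, meaning that each symbol of $\Sigma$ occurs $(1\pm\theta/8)|U|/q$ times. By the Markov and Chernoff inequalities, each attempt succeeds with probability at least $1/2$. Balance gives $\nu\ge|U|/4\ge b$.

Finally, we draw $\lceil256\nu N/(\theta\rho)\rceil$ cells independently, with probabilities proportional to $w$. They are the new leaves. If $w$ vanishes identically, we instead take one cell inside an old leaf as the only new leaf.

**Proof of correctness.** For (a), use an optimal choice of rectangles in each copy, and add all old leaves of the copies whose vertex belongs to the cover of $\mathcal H$. By balance there are at most $2\alpha\nu$ such copies. By (W), every new leaf lies in a chosen old leaf. If $w$ vanishes, one extra rectangle suffices, and $2\alpha\nu\ge1$ because $\alpha\ge1/|V|$.

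For (b), call a set of roots *small* if it serves at most a $\sigma-\theta$ fraction of the old leaves. Call $\chi$ *bad* if it is balanced and some small $\mathcal C$ satisfies
$$\mathbb E_z\bigl[w(z)\,\mathbf 1[\mathcal C\text{ does not cover }z]\bigr]<\theta\rho/4.\tag{1}$$
We claim that a uniform $\chi$ is bad with probability less than $1/b$. Suppose not. Until the claim is proved, let $\chi$ be uniform among the bad labelings, and fix a witness $\mathcal C$ for each of them.

For a frame $u$, define a set $S_u$ of grid cells of $\mathcal S$. It consists of the leaves served in $u$ if $u$ is occupied, of all leaves if $u$ is spoiled, and is empty if $u$ is blank. The *state* $Z_u=(\chi_u,S_u)$ is a random variable with entropy $\mathbf H(Z_u)\le\log_2q+s^2\le2q$. For $W\subseteq U$, write $Z_W=(Z_u)_{u\in W}$. The cell $z$ is uniform and independent of $\chi$, and we abbreviate $u_i(z)$ to $u_i$.

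*Step 1: after conditioning on few frames, the states around a random cell are nearly independent.* For $y^*\in\langle b\rangle^L$, let $W(y^*)$ contain, for each $i$, the level-$i$ frames whose digit $y_i$ equals $y_i^*$. It has size $|U|/b$. Let $W_j$ be the union of these sets over the first $j$ strings of an independent uniform sequence, and put
$$h_j=\mathbb E_{z,W_j}\sum_{i=1}^L\mathbf H(Z_{u_i}\mid Z_{W_j}).$$
Since $0\le h_j\le2qL$, some $j<J$ has $h_j-h_{j+1}\le2qL/J$.

Let $y^*$ be the $(j+1)$st string. Fix $i$, and obtain $z'$ from $z$ by replacing $y_1,\dots,y_{i-1}$ with the corresponding digits of $y^*$. Then $z'$ is uniform and independent of $W_j$. Also $u_i(z')=u_i(z)$, and $u_1(z'),\dots,u_{i-1}(z')$ belong to $W_{j+1}$. Conditioning does not increase entropy, so
$$\mathbb E\,\mathbf H(Z_{u_i}\mid Z_{W_{j+1}})\le\mathbb E\,\mathbf H(Z_{u_i}\mid Z_{W_j},Z_{u_1},\dots,Z_{u_{i-1}}).$$
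Summing over $i$ gives $h_{j+1}\le\mathbb E\,\mathbf H(Z_{u_1},\dots,Z_{u_L}\mid Z_{W_j})$. Hence there is a fixed set $W$, with $|W|\le|U|/J$, such that
$$\mathbb E_z\Bigl[\sum_i\mathbf H(Z_{u_i}\mid Z_W)-\mathbf H(Z_{u_1},\dots,Z_{u_L}\mid Z_W)\Bigr]\le2qL/J.\tag{2}$$

*Step 2: the labels remain nearly uniform.* By our supposition, $\mathbf H(\chi)\ge|U|\log_2q-\log_2b$. Therefore
$$\sum_{u\in U}\mathbf H(\chi_u\mid Z_W)\ge\mathbf H(\chi)-\mathbf H(Z_W)\ge|U|\log_2q-\log_2b-2q|U|/J.$$
As $|U|\ge b^2$, it follows that
$$\mathbb E_z\sum_i\bigl(\log_2q-\mathbf H(\chi_{u_i}\mid Z_W)\bigr)\le3qL/J.\tag{3}$$

*Step 3: an ideal experiment.* Given $z$ and the value of $Z_W$, generate the $L$ states independently, as follows. Choose $\chi_{u_i}$ uniformly from $\Sigma$, and then choose $S_{u_i}$ from its true conditional law given $\chi_{u_i}$ and $Z_W$. If that law is undefined, take the empty set for a blank label and all leaves otherwise. Write $\mathbb E^*$ for expectation in this experiment, including the choice of $z$ and $Z_W$.

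By the chain rule, the relative entropy of the true law of $(z,Z_W,Z_{u_1},\dots,Z_{u_L})$ with respect to the ideal law is the sum of the left-hand sides of (2) and (3). This is at most $5qL/J\le\eta^2$. By Pinsker's inequality, the two laws are within total variation distance $\eta$.

We apply this to two functions of $z$ and the states. Let $\|S\|$ be the fraction of the leaves of $\mathcal S$ that lie in $S$, counted with repetitions, and put
$$\Psi=\frac{|V|+1}{|V|}\cdot\frac1L\sum_i\|S_{u_i}\|\in[0,2].$$
Since $\chi$ is balanced and $\mathcal C$ is small,
$$\mathbb E\Psi\le(1+\theta/8)(\sigma-\theta+\theta/8)\le\sigma-3\theta/4.$$
Next, let $\Phi=0$ if some nonblank label $\chi_{u_i}=(v,o)$ has $(\operatorname{pos}_i(z)-o\bmod m)\in S_{u_i}$. Otherwise let $\Phi=q^L\pi_z(\chi_{u_1},\dots,\chi_{u_L})$. Then $0\le\Phi\le q^L$, and by (W), $\mathbb E\Phi$ is the left-hand side of (1). We obtain
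$$\mathbb E^*\Psi\le\sigma-5\theta/8,\qquad\mathbb E^*\Phi<\theta\rho/4+\eta q^L<\theta\rho/2.\tag{4}$$

*Step 4: decoding a set of vertices.* Fix $z$ and $Z_W$. For a uniform leaf $a$, let $f_i(v)$ be the ideal probability that $a\in S_{u_i}$ when the label is $(v,\operatorname{pos}_i(z)-a\bmod m)$. Let $\bar f(v)$ be the average of $f_i(v)$ over $i$. By independence, the conditional ideal expectation of $\Phi$ is
$$\mathbb E\prod_{v\in e}\bigl(1-f_{i(v)}(v)\bigr),$$
where $e$ is a random edge and $i(v)$ is the level assigned to $v$.

Assign the levels one at a time. When $v$ is placed, fewer than $r\le\theta L/8$ levels are taken, so its factor has conditional expectation at least $\max\{0,1-\bar f(v)-\theta/8\}$. Let $T$ contain each $v\in V$ independently with probability $\min\{1,\bar f(v)+\theta/8\}$. Averaging over $z$ and $Z_W$, we get
$$\mathbb E^*\Phi\ge\Pr[T\cap e=\emptyset].$$

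Given $u_i$ and $Z_W$, the position $\operatorname{pos}_i(z)$ is uniform, so the offset $\operatorname{pos}_i(z)-a\bmod m$ is uniform and independent of $a$. The mean of $\bar f(v)$ over $z$, $Z_W$, and $v\in V$ is therefore exactly $\mathbb E^*\Psi$. By (4), the expected density of $T$ is at most $\sigma-\theta/2$. By Markov's inequality, $T$ has density at most $\sigma$ with probability at least $\theta/2$. Soundness of $\mathcal H$ now gives $\mathbb E^*\Phi\ge\theta\rho/2$. This contradicts (4) and proves the claim.

*Step 5: sampling the leaves.* The accepted labeling is bad with probability at most $2/b$. If it is not bad, then $w$ does not vanish, and every small $\mathcal C$ leaves at least a $\theta\rho/16$ fraction of the total weight uncovered. The probability that $\mathcal C$ leaves less than a $\theta\rho/32$ fraction of the sample uncovered is at most $e^{-2\nu N}$, by Chernoff's inequality. By (W), only the set of served leaves matters, and there are at most $2^{\nu N}$ such sets. The total failure probability is at most $2/b+e^{-\nu}\le1/|V|$. This proves Lemma 5. ∎

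**Putting it together.** Let $C$ be a sufficiently large absolute constant. Given $t\ge1$ and an integer $g_1\ge4^{t+3}$, define
$$g_2=2^{Cg_1},\qquad g_{j+1}=2^{g_j^C}\quad(j\ge2).$$

**Lemma 6.** *Given a formula $\varphi$ of size $n_0$, we can compute in expected time $n_0^{g_t^{O(1)}}$ a stack of depth $t$ and a number $A\ge1$ with the following properties. If $\varphi$ is satisfiable, the cost is at most $A$. Otherwise, with probability at least $0.9$, the cover number exceeds $g_1A/4^t$.*

*Proof.* We build stacks $\mathcal S_j$ of depth $j$ and numbers $A_j$ that satisfy three invariants.

- (I1) $\mathcal S_j$ has at most $A_jg_{j+1}/2$ leaves.
- (I2) If $\varphi$ is satisfiable, then $\operatorname{cost}(\mathcal S_j)\le A_j$.
- (I3) Otherwise, every set of at most $B_j=g_1A_j/4^j$ roots leaves at least a $4/g_{j+1}$ fraction of the leaves uncovered.

Let $\mathcal S_0$ be the unit square, a stack with one leaf and cost zero. Apply Lemma 5 to it and to the hypergraph of Lemma 4(i) for $g_1$, with $\sigma=g_1/R$ and $\theta=\sigma/2$. Put $A_1=2\nu/R\ge1$. Then $B_1=(\sigma-\theta)\nu$, and each root serves one old leaf. Since $R/(\theta\rho)=2^{O(g_1)}$, the invariants hold for $j=1$.

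For $j\ge2$, apply Lemma 5 to $\mathcal S_{j-1}$ and to the hypergraph of Lemma 4(ii) for $g_j$, with $\sigma=1-1/g_j$ and $\theta=1/g_j$. Put $A_j=2\nu A_{j-1}$. Then (I2) follows from Lemma 5(a) and the previous (I1) and (I2). Invariant (I1) holds because $1/(\theta\rho)=2^{g_j^{O(1)}}$.

For (I3), consider at most $B_j=\nu B_{j-1}/2$ roots. At least half of the copies contain at most $B_{j-1}$ of them. So they serve at most a $1-2/g_j=\sigma-\theta$ fraction of the old leaves, and Lemma 5(b) applies. The probability that any of the $t$ applications fails is at most $t/g_1<0.1$.

The resolutions satisfy $\log s_j\le g_j^{O(1)}(\log s_{j-1}+\log n_0)$, and the logarithms of the stack sizes obey the same bound. Since $g_1g_2\cdots g_t\le g_t^2$, the running time is as stated. ∎

By Lemmas 3 and 6, a satisfiable formula gives $\kappa(P,\varepsilon)\le11A$, and an unsatisfiable one gives $\kappa(P,\lambda\varepsilon)>g_1A/4^t$ with probability at least $0.9$. An algorithm that returns a $\lambda\varepsilon$-kernel of size at most $g_1\kappa(P,\varepsilon)/(11\cdot4^t)$ would thus decide satisfiability with bounded error. When $t$ and $g_1$ are constants the reduction is polynomial, which proves Theorem 1(c).

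For (b) with $t\ge2$, the numbers $a_j=2Cg_j^C$ satisfy $a_2=2^{O(g_1)}$ and $a_{j+1}\le2^{a_j}$ for $j\ge2$. Hence there is an absolute constant $c_0>0$ such that
$$g_1\le c_0\log^{(t)}n_0\quad\Longrightarrow\quad g_t\le\log n_0.\tag{5}$$
Take $g_1=\lfloor c_0\log^{(t)}n_0\rfloor$. The running time and $n=|P|$ are then at most $2^{\mathrm{polylog}\,n_0}$. Since $t\ge2$, we have $\log^{(t)}n=O(\log^{(t)}n_0)=O(g_1)$, as needed. For $t=1$, take $g_1=\lceil\log n_0\rceil$, so that $\log n\le g_1^{O(1)}$. Theorem 1 follows.

## 3 Kernels of Prescribed Size

We now prove Theorem 2. The lower bound follows quickly from Lemma 6. The upper bound needs a way to remove the constant factor from the size in Lemma 2.

### 3.1 Lower Bound

Take $t=\lambda=\lfloor0.9\log^*n_0\rfloor$ and $g_1=4^{t+3}$. For large $n_0$ the hypothesis of (5) holds. So the reduction takes quasi-polynomial time, and $t\ge\frac12\log^*n$. Let $k=\lfloor A\rfloor+10$.

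If $\varphi$ is satisfiable, then $\varepsilon_k\le\varepsilon$, and the supposed algorithm returns a $t\varepsilon$-kernel with at most $k$ points. Otherwise, with probability at least $0.9$, every $t\varepsilon$-kernel has more than $64A>k$ points. We can test by linear programming whether the output is a $t\varepsilon$-kernel, and so decide $\varphi$.

### 3.2 Upper Bound

If $\operatorname{conv}P$ has at most $k$ vertices, we return them. Otherwise $\varepsilon_k$ lies between $2^{-\mathrm{poly}}$ and $1$, where the polynomial is in the input length. We try all powers of two in this range as $\varepsilon$, abandon a guess if a step below fails, and keep the best output with at most $k$ points. We may therefore assume that $\varepsilon\le2\varepsilon_k$ and that there is an $\varepsilon$-kernel $O$ with $|O|\le k$.

**A digraph on $P$.** Draw an arc $q\to p$ if
$$\operatorname{gap}_u(q)\le(d+1)\bigl(\operatorname{gap}_u(p)+\varepsilon\omega(u)\bigr)\qquad\text{for all }u.$$
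This is equivalent to $(d+1)p-q\in d\cdot\operatorname{conv}P+(d+1)\varepsilon D$, so it can be tested by linear programming. If $q$ reaches $p$ within $\ell$ steps, then
$$\operatorname{gap}_u(q)\le(d+1)^\ell\bigl(\operatorname{gap}_u(p)+\ell\varepsilon\omega(u)\bigr).\tag{6}$$

**Lemma 7.** *Every $p\in P$ has an in-neighbor in $O$.*

*Proof.* By Carathéodory's theorem, $p\in\sum_{i=0}^d\beta_io_i+\varepsilon D$ for a convex combination of points $o_i\in O$. Thus $\sum_i\beta_i\operatorname{gap}_u(o_i)\le\operatorname{gap}_u(p)+\varepsilon\omega(u)$ for all $u$. Gaps are nonnegative, and some $\beta_i$ is at least $1/(d+1)$. ∎

**Halving the optimum.** This step is due to Panigrahy and Vishwanathan [21]. Start with $Z=\emptyset$ and all points unmarked. While there is an unmarked point $v$ all of whose in-neighbors are also out-neighbors, add $v$ to $Z$ and mark every point that $v$ reaches within two steps.

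Each $v\in Z$ has an in-neighbor $o(v)\in O$, and $v\to o(v)$. All out-neighbors of $o(v)$ are marked when $v$ is added, so the points $o(v)$ are distinct. Put $O'=O\setminus o(Z)$ and $k'=k-|Z|\ge|O'|$. Every unmarked point has an in-neighbor in $O'$. If $k'=0$, then all points are marked, and $Z$ is an $O(\varepsilon)$-kernel by (6). So assume $k'\geq1$, and let $Q$ be the set of points that $Z$ does not reach within four steps.

**Lemma 8.** *Some set of at most $k'/2$ points reaches all of $Q$ within five steps.*

*Proof.* Let $O''$ consist of the points of $O'$ that $Z$ does not reach within three steps. Every point of $Q$ has an in-neighbor in $O''$. A point $o\in O''$ is unmarked, so it has an in-neighbor $w$ with $o\not\to w$. The point $w$ is also unmarked, so it has an in-neighbor $\phi(o)\in O'$. Then $\phi(o)\ne o$, and $\phi(o)$ reaches $o$ in two steps.

Take a maximal family of disjoint pairs $(o,\phi(o))$ and select the second point of each. This selects at most $k'/2$ points. Every pair $(o,\phi(o))$ meets a pair of the family, so the selected points reach $O''$ within four steps and $Q$ within five. ∎

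**Putting it together.** Let $F=\operatorname{conv}Z+2(d+1)\varepsilon D$. If $\operatorname{cap}(u)$ contains some $o(v)$, then $\operatorname{gap}_u(v)\le2(d+1)\varepsilon\omega(u)$, so $u$ is not open. Hence $O'$ meets the cap of every open direction, and a $k'$-feasible distribution exists. Lemma 2 with $t=\log^*k$ gives a set $X$ of size $O(k')$ such that $Z\cup X$ is an $O(\varepsilon\log^*k)$-kernel.

We now shrink $X$ in rounds. In each round we first discard the points outside $Q$. Among the rest, we take a maximal family of disjoint pairs such that the two points of each pair are reached within five steps from a common point of $P$. We replace each pair by that common point.

By Lemma 8, at most $k'/2$ points stay unpaired, so each round halves the excess of $|X|$ over $k'/2$. After $O(1)$ rounds, $|X|\le k'$. The final set $Z\cup X$ has at most $k$ points and reaches every point of the original $X$ within $O(1)$ steps. By (6), it is an $O(\varepsilon\log^*k)$-kernel. Theorem 2 follows.

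### 3.3 Remarks

(1) The lower bounds also hold when the error is the Hausdorff distance between $\operatorname{conv}K$ and $\operatorname{conv}P$. In Lemma 3, stretch the first four axes until the test directions $u$ have length at most $1+1/M$, and take the error to be $1$. By Carathéodory's theorem, the bounds persist if the output may use arbitrary points of $\operatorname{conv}P$. They therefore apply to approximating a polytope in $\mathbb R^5$ by an inscribed polytope with few vertices.

(2) Diakonikolas and Yannakakis [14] related small approximate Pareto sets to asymmetric $k$-center, and raised the question of constant bicriteria approximation for a fixed number of objectives. Lemma 6 excludes this for five objectives unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Map a rectangle of $\mathcal R_j$ to $(M^{-x^-},M^{x^+},M^{-y^-},M^{y^+},2^j)$ with $M>2^t$, and add the whole square with $j=-1$. Then cost-plus-one points dominate all the others within a factor $2$, while dominating within a factor $2^t$ requires covering the leaves.

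(3) Two cases remain open. For $1\le\lambda<2$, our lower bound is only a power of $\log n$, against the upper bound $O(\log\kappa)$. For $d=4$ the algorithms apply but the lower bounds do not, and we do not know whether an $O(\varepsilon)$-kernel of size $O(\kappa)$ can be found there in polynomial time.

## References

[1] P. K. Agarwal and S. Har-Peled. Computing instance-optimal kernels in two dimensions. arXiv:2207.07211.

[2] P. K. Agarwal, S. Har-Peled, and K. R. Varadarajan. Approximating extent measures of points. *J. ACM*, 2004.

[3] P. K. Agarwal, N. Kumar, S. Sintos, and S. Suri. Efficient algorithms for $k$-regret minimizing sets. arXiv:1702.01446.

[4] P. K. Agarwal, J. M. Phillips, and H. Yu. Stability of $\varepsilon$-kernels. arXiv:1003.5874.

[5] S. Arora, C. Lund, R. Motwani, M. Sudan, and M. Szegedy. Proof verification and the hardness of approximation problems. *J. ACM*, 1998.

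[6] S. Arya, G. D. da Fonseca, and D. M. Mount. Near-optimal $\varepsilon$-kernel construction and related problems. arXiv:1703.10868.

[7] J. Balogh and J. Solymosi. On the number of points in general position in the plane. *Discrete Analysis*, 2018.

[8] P. Berman and G. Schnitger. On the complexity of approximating the independent set problem. *Inform. and Comput.*, 1992.

[9] A. Blum, S. Har-Peled, and B. Raichel. Sparse approximation via generating point sets. arXiv:1507.02574.

[10] H. Brönnimann and M. T. Goodrich. Almost optimal set covers in finite VC-dimension. *Discrete Comput. Geom.*, 1995.

[11] J. Chuzhoy, S. Guha, E. Halperin, S. Khanna, G. Kortsarz, R. Krauthgamer, and J. Naor. Asymmetric $k$-center is $\log^*n$-hard to approximate. *J. ACM*, 2005.

[12] K. L. Clarkson. Algorithms for polytope covering and approximation. *WADS*, 1993.

[13] G. Das and M. T. Goodrich. On the complexity of optimization problems for 3-dimensional convex polyhedra and decision trees. *Comput. Geom.*, 1997.

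[14] I. Diakonikolas and M. Yannakakis. Small approximate Pareto sets for biobjective shortest paths and other problems. *SIAM J. Comput.*, 2009.

[15] K. Elbassioni, R. Gajjala, and S. Ray. Tight approximation thresholds for geometric stabbing. arXiv:2607.28062.

[16] B. Gärtner and E. Welzl. A simple sampling lemma: analysis and applications in geometric optimization. *Discrete Comput. Geom.*, 2001.

[17] D. Haussler and E. Welzl. $\varepsilon$-nets and simplex range queries. *Discrete Comput. Geom.*, 1987.

[18] S. Hayakawa, T. Lyons, and H. Oberhauser. Estimating the probability that a given vector is in the convex hull of a random sample. *Probab. Theory Related Fields*, 2023.

[19] C. Lund and M. Yannakakis. On the hardness of approximating minimization problems. *J. ACM*, 1994.

[20] J. Pach and G. Tardos. Tight lower bounds for the size of epsilon-nets. *J. Amer. Math. Soc.*, 2013.

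[21] R. Panigrahy and S. Vishwanathan. An $O(\log^*n)$ approximation algorithm for the asymmetric $p$-center problem. *J. Algorithms*, 1998.

[22] P. Raghavendra and N. Tan. Approximating CSPs with global cardinality constraints using SDP hierarchies. *SODA*, 2012.

[23] R. Raz. A parallel repetition theorem. *SIAM J. Comput.*, 1998.

[24] H. Wang and J. Xue. Algorithms for halfplane coverage and related problems. arXiv:2402.16323.
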